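\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\card}{\operatorname{card}}
\newcommand{\mg}{{\mathfrak g}}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}

\newenvironment{proof}[1][Proof]{\noindent\textsl{#1:} }{\hfill $\Box$\medskip}

\begin{document}

\title{Critical with respect to how many?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $y$ be a point of a closed orientable Riemannian surface of genus $g$, and let $Q_y^{-1}$ consist of the points whose distance functions are critical at $y$.
Itoh, V\^\i lcu and Zamfirescu showed that $\card Q_y^{-1}$ is odd for an open and dense set of metrics, and that it never exceeds $5$ if $g=1$, or $8g-5$ if $g\ge 2$.
We give short proofs of both results, using neither the structure of the cut locus nor its stability theory.
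The bound follows from Euler's formula by adding up angles at $y$, and comes out in the optimal form $\card Q_y^{-1}\le 4g+1$.
The generic result follows by looking at a metric which locally maximizes $\card Q_y^{-1}$.
\end{abstract}

{\small {\bf Math. Subj. Classification (2020):} 53C22, 53C45}


\section{Introduction}

Throughout, a {\it surface} is a smooth, closed, connected Riemannian manifold of dimension $2$, and a {\it segment} is a shortest path.

Let $x\neq y$ be points of a surface $S$.
One says that $y$ is {\it critical} with respect to $x$ if no tangent vector at $y$ makes an obtuse angle with all segments from $y$ to $x$.
The notion goes back to Grove and Shiohama \cite{GrS}.
As in \cite{IVZ}, we write $Q_y^{-1}$ for the set of all such points $x$.

B\'ar\'any, Itoh, V\^\i lcu and Zamfirescu \cite{BIVZ} proved that $Q_y^{-1}$ always has at least one element, and exactly one if $S$ is a sphere.
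Galaz-Garc\'\i a and Guijarro \cite{GG} extended the first assertion to all dimensions.

For orientable surfaces of genus $g$, Itoh, V\^\i lcu and Zamfirescu obtained two main results.
The number $\card Q_y^{-1}$ is odd for a generic metric \cite[Theorem 3]{IVZ}; and, for every metric, it equals $1$ if $g=0$, is at most $5$ if $g=1$, and is at most $8g-5$ if $g\ge2$ \cite[Theorem 5]{IVZ}.
Here {\it generic} refers to an open and dense subset of the space ${\cal G}$ of metrics on $S$, with the ${\cal C}^\infty$ topology.
Their proofs study the cut locus of $y$ as a graph.
The parity rests on a refinement of Buchner's theorem on stable cut loci \cite{Bu}, and the bound needs both that refinement and the parity.
We know of no other proofs.

We proceed in the opposite order, and with another graph: the one formed by the segments responsible for criticality.
Euler's formula for this graph gives $\card Q_y^{-1}\le 4g+1$ directly, for every metric (Theorem \ref{bound}).
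Notice that $4g+1=5$ for $g=1$, and $4g+1<8g-5$ for $g\geq 2$.
Being bounded, $\card Q_y^{-1}$ attains a maximum on each open set of metrics, and this remark takes the place of Buchner's theorem in the proof of the generic result (Theorem \ref{odd}).
Both results of \cite{IVZ} are thus proved by the end of $\S$\ref{generic}.

The remaining sections concern sharpness.
Theorem \ref{torus} recovers \cite[Theorem 4]{IVZ}, by which even values do occur.
Theorem \ref{sharp} shows that $4g+1$ is attained in every genus; examples with that many points were first given in \cite[Theorem 6]{IVZ}.

Several of our ideas have predecessors.
Winding numbers were applied to this problem in \cite{BIVZ} and \cite{IVZ}.
The maps into the tangent plane at $y$ which we use in $\S$\ref{generic} are a continuous version of the section constructed in \cite{GG}, and they are patched together like the gradient-like fields of \cite{GrS}.
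The comparison of two cyclic orders, which defines our signs, appears in Chapuy's work on one-face maps, and our inequality $n_+\le 2g$ is a relative of his trisection lemma \cite{Ch}.
For points joined to $y$ by two segments with opposite directions at $y$, our inequality $n_-\le 2g+1$ also follows from the bound of Malestein, Rivin and Theran \cite{MRT} on curves which pairwise cross once.
None of these results is needed below.


\section{Preliminaries}
\label{prelim}

Fix an oriented surface $S$ of genus $g$ and a point $y\in S$.
Let $V$ be the tangent plane at $y$.
For $z\ne y$, let $A_z\subset V$ be the set of unit initial vectors, or {\it directions}, of the segments from $y$ to $z$.
Segments are parametrized on $[0,1]$ with constant speed.

We rely on three textbook facts.

\begin{itemize}
\item[(S1)] An interior point of a segment starting at $y$ is joined to $y$ by only one segment.
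Hence two segments starting at $y$, neither of which contains the other, can meet only at $y$ and at a common endpoint.

\item[(S2)] If $\mg_n\to\mg$ in ${\cal G}$ and $z_n\to z$, then any sequence of $\mg_n$-segments from $y$ to $z_n$ has a subsequence ${\cal C}^1$-converging to a $\mg$-segment from $y$ to $z$.

\item[(E)] If a connected graph with $p$ vertices and $e$ edges is embedded in $S$, and a regular neighbourhood of it has $f$ boundary curves, then $p-e+f\ge 2-2g$.
(This is Euler's formula for the neighbourhood, whose genus is at most $g$.)
\end{itemize}

The set $A_x$ is compact, so $x\in Q_y^{-1}$ if and only if $0\in{\rm conv}A_x$.
A {\it fan} at $x$ is a minimal set of segments from $y$ to $x$ whose directions have $0$ in their convex hull.
By Carath\'eodory's theorem, each $x\in Q_y^{-1}$ has a fan, and the directions of a fan are either two opposite vectors or the vertices of a triangle with $0$ in its interior.
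In both cases they cut the unit circle into arcs of length at most $\pi$.

A fan is {\it positive} if it has three segments and their counterclockwise cyclic order is the same at $x$ as at $y$.
All other fans are {\it negative}.

We choose one fan at each point of $Q_y^{-1}$, and denote by $n_+$ and $n_-$ the numbers of positive and of negative fans chosen.
By (S1), no point of $Q_y^{-1}$ is interior to a segment starting at $y$.
So the chosen segments have distinct directions at $y$ and disjoint interiors.


\section{An upper bound}

\begin{thm}
\label{bound}
For every point $y$ of an orientable surface of genus $g$, and every choice of fans, $n_+\le 2g$ and $n_-\le 2g+1$. Consequently,
$$\card Q_y^{-1}\le 4g+1 .$$
\end{thm}

\begin{proof}
Take finitely many of the chosen fans, say $n\ge1$, all of the same sign.
They form a connected graph embedded in $S$, with $n+1$ vertices and, say, $e$ edges.

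For an edge $a$, let $\sigma a$ be the next edge counterclockwise around $y$, and $\tau a$ the next edge counterclockwise around the other end of $a$.
A boundary curve of a regular neighbourhood of the graph which arrives at $y$ along $a$ leaves along $\sigma a$ and returns along $\tau\sigma a$.
Thus the $f$ boundary curves correspond to the cycles of the permutation $\tau\sigma$.

Let $\alpha(a)>0$ be the counterclockwise angle at $y$ from $a$ to $\sigma a$, and let $\beta(a)\in(0,\pi]$ be the angle, also at $y$, between $\sigma a$ and $\tau\sigma a$.
The angles $\alpha$ go once around $y$, and so do the angles $\beta$ of each fan. Hence
$$\sum_a\alpha(a)=2\pi,\qquad \sum_a\beta(a)=2\pi n .$$
In passing from $a$ to $\tau\sigma a$, the direction at $y$ turns by $\alpha(a)+\beta(a)$ if the fans are positive, and by $\alpha(a)-\beta(a)$ if they are negative.
Over a cycle of $\tau\sigma$, these turns add up to a multiple of $2\pi$.

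\medskip

{\it Positive fans.}
The sum of $\alpha+\beta$ over a cycle is a positive multiple of $2\pi$.
Adding over all cycles gives $2\pi f\le 2\pi+2\pi n$.
Since $e=3n$, (E) yields
$$2-2g\le (n+1)-3n+(1+n)=2-n ,$$
that is, $n\le 2g$.

\medskip

{\it Negative fans.}
The sum of $\alpha+(\pi-\beta)$ over a cycle is a positive multiple of $\pi$.
Adding over all cycles gives $\pi f\le 2\pi+\pi e-2\pi n$.
Now (E) yields
$$2-2g\le (n+1)-e+(2+e-2n)=3-n ,$$
that is, $n\le 2g+1$.
\end{proof}


\section{A generic result}
\label{generic}

Put $Z=Q_y^{-1}\cup\{y\}$; this set is finite by Theorem \ref{bound}.
A {\it guide} on a subset $K$ of $S\setminus\{y\}$ is a continuous map $v:K\to V$ such that $\langle v(z),u\rangle>0$ for all $z\in K$ and $u\in A_z$.

There is a guide on $S\setminus Z$.
Indeed, for $z\notin Z$ some vector makes acute angles with all of $A_z$; by (S2) it also serves for the points near $z$; and a partition of unity combines these local choices.
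Any two guides on the same set are homotopic in $V\setminus\{0\}$, by linear interpolation.
So, for a closed disc $D$ whose boundary avoids $Z$, we may define $w(D)$ as the winding number about $0$ of any guide along the counterclockwise boundary $\partial D$.
It has the following properties.

\begin{itemize}
\item[(W1)] If $D$ avoids $Z$, then $w(D)=0$, because there is a guide on all of $D$.
If $D$ is a small geodesic disc centred at $y$, then $w(D)=1$, because $\exp_y^{-1}$ is a guide on $\partial D$.

\item[(W2)] If the interiors of disjoint discs $D_0,\dots,D_n$ cover $Z$, then $\sum w(D_i)=0$, because the curves $\partial D_i$ bound a compact oriented surface carrying a guide.

\item[(W3)] The number $w(D)$ is defined and unchanged for all nearby metrics, because a guide on $\partial D$ remains one, by (S2) and compactness.
\end{itemize}

\begin{lm}
\label{index}
Suppose that the set of all segments from $y$ to $x$ is a fan, and let $D$ be a small geodesic disc centred at $x$.
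Then $w(D)=1$ if the fan is positive, and $w(D)=-1$ if it is negative.
\end{lm}

\begin{proof}
Number the segments $\gamma_1,\dots,\gamma_k$ counterclockwise around $x$, with indices modulo $k\in\{2,3\}$, and let $u_i$ be the direction of $\gamma_i$ at $y$.
The segments cut a fixed small geodesic disc $B$ about $x$ into open sectors $B_i$, where $B_i$ lies to the right of $\gamma_i$ and to the left of $\gamma_{i+1}$ as one travels towards $x$.

Let $\gamma$ be a segment from $y$ to a point of $B_i$ very close to $x$.
By (S2) it is ${\cal C}^1$-close to some $\gamma_j$, and by (S1) it meets the fan only at $y$.
So $\gamma$ stays on one side of $\gamma_j$ from $y$ until it enters $B$, and afterwards it stays in one sector, which must be $B_i$.
Therefore its direction is obtained by turning $u_i$ clockwise, or $u_{i+1}$ counterclockwise, through a small non-zero angle.

Let $I_i$ be the arc of the unit circle from $u_i$ to $u_{i+1}$: the shorter one if $k=3$, and the clockwise half-circle if $k=2$.
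Let $c_i$ be its midpoint.
In both cases, the directions just described make acute angles with $c_i$.
Hence, for $D$ small, no guide points in the direction $-c_i$ anywhere on $\partial D\cap B_i$.

At the point where $\gamma_i$ crosses $\partial D$, the set $A_z$ is $\{u_i\}$, by (S1).
We may thus choose a guide with the value $u_i$ there, for each $i$.
Along $\partial D\cap B_i$ it goes from $u_i$ to $u_{i+1}$ avoiding the direction $-c_i$, so it turns through the same angle as $I_i$.
Finally, the arcs $I_i$ together go once around the circle, counterclockwise for a positive fan and clockwise for a negative one.
\end{proof}

Call a metric {\it reduced} if the hypothesis of Lemma \ref{index} holds at every $x\in Q_y^{-1}$.
For such a metric, (W1), (W2) and Lemma \ref{index} give $1+n_+-n_-=0$, whence
\begin{equation}
\label{count}
\card Q_y^{-1}=2n_- -1 .
\end{equation}
A metric with $Q_y^{-1}=\emptyset$ would be reduced and would violate (\ref{count}).
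So $Q_y^{-1}$ is never empty, and for $g=0$ Theorem \ref{bound} gives $\card Q_y^{-1}=1$.

\begin{lm}
\label{prune}
Let a fan be chosen at each point of $Q_y^{-1}$, for a metric $\mg$.
There are metrics arbitrarily close to $\mg$ for which each of these fans is still a fan, of the same sign, and comprises all segments from $y$ to its endpoint.
\end{lm}

\begin{proof}
The union $G$ of the fans is closed, so it is the zero set of a smooth function $h\ge0$.
Consider $(1+\varepsilon h)\mg$ for small $\varepsilon>0$.
Angles are unchanged, paths in $G$ keep their lengths, and all other paths become strictly longer.
So the new segments from $y$ to the endpoint $x$ of a fan are exactly the old segments from $y$ to $x$ which lie in $G$.
By (S1), these are the segments of that fan.
\end{proof}

\begin{thm}
\label{odd}
Let $y$ be a point of an orientable surface $S$.
Then $\card Q_y^{-1}$ is odd for all metrics in an open and dense subset of ${\cal G}$.
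\end{thm}

\begin{proof}
It suffices to find, in any non-empty open set ${\cal U}\subset{\cal G}$, a non-empty open subset on which $\card Q_y^{-1}$ is odd.

By Theorem \ref{bound}, $\card Q_y^{-1}$ attains a maximum $N$ on ${\cal U}$.
Apply Lemma \ref{prune} to a maximizing metric, obtaining $\mg'\in{\cal U}$.
The $N$ points remain in $Q_y^{-1}$ and, by maximality, there are no others.
Hence $\mg'$ is reduced, and $N$ is odd by (\ref{count}).

Surround the $N$ points by small disjoint discs avoiding $y$.
By Lemma \ref{index} and (W3), each disc has $w\ne0$ for all metrics in ${\cal U}$ close to $\mg'$, and so it meets $Q_y^{-1}$, by (W1).
For these metrics $\card Q_y^{-1}\ge N$, and maximality forces equality.
\end{proof}


\section{Torus case}

Theorem \ref{odd} does not extend to all metrics.
This is the content of \cite[Theorem 4]{IVZ}, which we derive here from a single flat torus by redistributing the angles at $y$.
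(For a far more general way of redirecting geodesics, see \cite{GlS}.)

\begin{thm}
\label{torus}
Let $y$ be a point of the torus.
Each of the values $1,\dots,5$ is taken by $\card Q_y^{-1}$ on a continuous family of metrics, and each of the values $1,3,5$ on a non-empty open set of metrics.
\end{thm}

\begin{proof}
Glue the opposite sides of a regular Euclidean hexagon $P_1\dots P_6$ with centre $y$ and inradius $3$, and use polar coordinates $(r,\theta)$ about $y$.
Let $\phi$ be an orientation-preserving diffeomorphism of the circle, lifted to ${\mathbb R}$.
Let $\chi(r)\in[0,1]$ be smooth, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$.
Put $\psi=\chi\phi(\theta)+(1-\chi)\theta$, and consider the metric
$$dr^2+r^2(\partial\psi/\partial\theta)^2\,d\theta^2 .$$
Transported by the homeomorphism $(r,\theta)\mapsto(r,\psi)$, which is a diffeomorphism off $y$, it becomes a smooth metric on the torus, Euclidean near $y$.
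Since only the coefficient of $d\theta^2$ on $\{r<2\}$ has changed, the segments from $y$ are still the radial lines of the hexagon.
But the angles at $y$ are now measured by $\phi(\theta)$.
Thus the angles $\ell_i>0$ subtended at $y$ by the sides $P_iP_{i+1}$ can be prescribed at will, subject to $\sum\ell_i=2\pi$, and each prescription is realized by a continuous family of maps $\phi$.

Put $m_i=\ell_i+\ell_{i+1}$.
Interior points of the hexagon are joined to $y$ by only one segment.
The vertex $P_1=P_3=P_5$ is in $Q_y^{-1}$ if and only if $m_1,m_3,m_5\le\pi$, and the other vertex if and only if $m_2,m_4,m_6\le\pi$.
As a point moves from $P_{i-1}$ to $P_i$, the counterclockwise angle at $y$ from it to its copy on the opposite side decreases, with negative derivative, from $2\pi-m_{i+3}$ to $m_i$.
So the interior of this side contains one point of $Q_y^{-1}$ if $m_i,m_{i+3}<\pi$, and none otherwise.

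Take $(\ell_1,\dots,\ell_6)$ proportional to $(2,t,1,1,1,1)$, with $t\geq 1$.
Then $m_3,\dots,m_6<\pi$, while $m_1-\pi$ has the sign of $t-2$ and $m_2-\pi$ has the sign of $t-4$.
For $t=1,2,3,4,5$ we get $\card Q_y^{-1}=5,4,3,2,1$, respectively.

\medskip

For $t=1,3,5$ no $m_i$ equals $\pi$, so the metric is reduced.
Perturb it slightly.
As in the proof of Theorem \ref{odd}, there remains a point of $Q_y^{-1}$ near each original point $x$.
None appears elsewhere, by (S2) and because the injectivity radius stays bounded away from $0$.
It remains to see that there is only one near $x$.

The point $x$ is not conjugate to $y$ along the segments $\gamma_j$ of its fan.
So each $z$ near $x$ is reached from $y$ by a unique geodesic near $\gamma_j$, whose length $d_j(z)$ and initial angle $\theta_j(z)$ depend smoothly on $z$ and on the metric.
By (S2), all segments from $y$ to $z$ are among these geodesics.
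A point of $Q_y^{-1}$ near $x$ must therefore solve $d_1=d_2=d_3$ if $x$ is a vertex, and $d_1=d_2$, $\theta_2-\theta_1=\pi$ otherwise.
Before the perturbation, $x$ is a non-degenerate solution: the gradients of the $d_j$ are distinct unit vectors, and in the second case $\theta_2-\theta_1$ has non-zero derivative along the side.
The inverse function theorem gives the required uniqueness.
\end{proof}


\section{Applications}

Formula (\ref{count}) allows us to show that Theorem \ref{bound} is optimal while exhibiting only $2g+1$ of the points.

\begin{thm}
\label{sharp}
For every $g\ge0$, the largest value of $\card Q_y^{-1}$ on orientable surfaces of genus $g$ is $4g+1$.
\end{thm}

\begin{proof}
The case $g=0$ was settled in $\S$\ref{generic}.
For $g\geq 1$, take a regular $(4g+2)$-gon with centre $y$ and angles $2\pi/(2g+1)$, Euclidean if $g=1$ and hyperbolic otherwise.
Gluing its opposite sides produces an orientable surface of genus $g$, on which the pairs of opposite apothems are negative fans at $2g+1$ distinct points.

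Among all metrics having negative fans at $2g+1$ distinct points, take one maximizing $\card Q_y^{-1}$.
Apply Lemma \ref{prune} to it, with these fans among the chosen ones.
The new metric belongs to the same class, so it has no additional points in $Q_y^{-1}$ and is reduced.
By (\ref{count}), it has $\card Q_y^{-1}\geq 2(2g+1)-1=4g+1$.
\end{proof}

By the first variation formula, a point at maximal distance from $x$ is critical with respect to $x$.
So Theorem \ref{bound} also improves \cite[Corollary 1]{IVZ}.

\begin{co}
On an orientable surface of genus $g$, a point $y$ is a farthest point for at most $4g+1$ points.
In particular, there are at most $4g+1$ points whose distance from $y$ equals the diameter of the surface.
\end{co}

The last bound matches the examples in \cite[Theorem 6]{IVZ}.


\section{Open questions}

We close with two questions which the arguments above do not answer.

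\begin{enumerate}
\item For $g\ge2$, does $\card Q_y^{-1}$ take every value between $1$ and $4g+1$?

\item On the round projective plane $Q_y^{-1}$ is infinite, so the maximum used in Theorem \ref{odd} is not available without orientability.
Is $Q_y^{-1}$ nevertheless finite and of odd cardinality for a generic metric on a non-orientable surface?
\end{enumerate}


\end{document}
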